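\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\raiseop}{\mathsf{raise}}
\newcommand{\lowerop}{\mathsf{lower}}

\title{Updating Zigzag Barcodes in Time Logarithmic in the Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zigzag filtration is edited by switches, expansions and contractions, and its
barcode has to be updated after each edit. On a filtration of length $m$, known
algorithms take $O(m)$ time for a switch and $O(m^2)$ time for an expansion or
contraction, even when every complex is small. We show that the length needs to
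enter only logarithmically. If each complex has at most $n$ simplices and total
Betti number at most $\beta$, then a switch takes $O(n+\beta\log m)$ expected
time and an expansion or contraction takes $O(n^2+\beta^2\log m)$ expected time.
Any cycle of a representative can be retrieved within the second bound. An
unconditional $\Omega(\log m/\log\log m)$ lower bound shows that the dependence
on $m$ is nearly optimal. For graph filtrations, we also reduce the time for a
switch from $O(\sqrt m\log m)$ to polylogarithmic, and the preprocessing time
from $O(m^{1.5}\log m)$ to near-linear.
\end{abstract}

\section{Introduction}

When the data behind a filtration change, so does its barcode. Cohen-Steiner,
Edelsbrunner and Morozov~\cite{CEM06} showed that the barcode of a non-zigzag
filtration of length $m$ can be updated in $O(m)$ time when two consecutive
simplices are transposed. The successive barcodes form a \emph{vineyard}. Dey and
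Hou~\cite{DH21} carried this over to zigzag filtrations. They isolated eight
atomic operations that connect any two such filtrations, gave update algorithms
for them, and asked whether the updates can be made faster. Their later
work~\cite{DH24} brought the cost down to $O(m)$ for a switch and $O(m^2)$ for an
expansion or contraction. With Morozov~\cite{DHM26}, they obtained the same
bounds while keeping representatives available. For filtrations of graphs, Dey,
Hou and Parsa~\cite{DHP23} perform a switch in $O(\sqrt m\log m)$ time.

The bounds $O(m)$ and $O(m^2)$ match the non-zigzag ones, but $m$ plays a
different role in the two settings. A non-zigzag filtration is only as long as
its largest complex, whereas a zigzag filtration can be arbitrarily longer. For
moving points or a changing network, the size of a complex is governed by the
number of objects, and the length keeps growing with the time of observation. A
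cost proportional to the length seems hard to avoid at first. An edit can re-pair
births and deaths that lie far away on both sides of it, and it can force a
representative to change at $\Omega(m)$ indices (Section~\ref{sec:lower}).

We show that the cost is nevertheless governed by the size of a single complex.
Let $n$ bound the number of simplices in each complex, and let $\beta\le n$ bound
the sum of its Betti numbers. Our results are as follows (see also
Table~\ref{tab:times}):
\begin{itemize}
\item In all dimensions, a switch takes $O(n+\beta\log m)$ expected time, and an
expansion or contraction takes $O(n^2+\beta^2\log m)$ expected time. The barcode
is kept explicitly. Representatives are kept implicitly, and any one of their
cycles is available in $O(n^2+\beta^2\log m)$ expected time.
\item On graphs, a switch takes polylogarithmic time with high probability after
near-linear preprocessing, however large the graphs are. A deterministic version
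takes $m^{o(1)}$ time.
\item Every data structure for the eight operations needs
$\Omega(\log m/\log\log m)$ time, already for graphs on three vertices.
\end{itemize}

The main application in~\cite{DH21} is the vineyard of a dynamic point cloud. For
a fixed number of points, both the length of the filtration and the number of
operations grow linearly with the number of time steps. The earlier bounds for
the whole vineyard are therefore at least quadratic in the number of time steps.
Ours is linear up to one logarithmic factor.

\section{Preliminaries}\label{sec:prelim}

We consider simplex-wise zigzag filtrations
\[
\Fcal:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow
K_m=\varnothing ,
\]
in which each \emph{arrow} adds a simplex (a forward arrow) or deletes one (a
backward arrow). The indices on the left and right of an arrow $a$ are $l(a)$ and
$r(a)$. Coefficients are in $\Zbb_2$, and $H_i$ is the homology of $K_i$ in all
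degrees together. The module $H_0\leftrightarrow\cdots\leftrightarrow H_m$ is a
direct sum of interval modules~\cite{CdS10}. Their intervals $[b,d]$ are the
\emph{bars} of the barcode. The \emph{birth arrow} of $[b,d]$ is
$K_{b-1}\leftrightarrow K_b$ and its \emph{death arrow} is
$K_d\leftrightarrow K_{d+1}$. If the birth arrow adds a $p$-simplex, the bar has
degree $p$, and if it deletes one, the bar has degree $p-1$. Since indices shift
when arrows are inserted, we store a bar as a pair of pointers to its two arrows.
The \emph{mirror image} of a definition or statement is obtained by reading
$\Fcal$ from right to left.

A \emph{representative}~\cite{DH21,MO15} of a bar $[b,d]$ of degree $p$ is a
sequence of $p$-cycles $z_k\subseteq K_k$, $b\le k\le d$, in which consecutive
cycles are homologous in the larger of their two complexes. It must also satisfy
the following \emph{birth condition} and its mirror image. If the birth arrow is
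forward, $[z_b]$ is not in the image of $H_{b-1}$. If it is backward, $[z_b]$ is
a nonzero element of the kernel of $H_b\to H_{b-1}$.

A \emph{relation} is a subspace $X\subseteq E_1\oplus E_2$. For
$Y\subseteq E_2\oplus E_3$, the composition $Y\circ X$ consists of the pairs
$(u,w)$ such that $(u,x)\in X$ and $(x,w)\in Y$ for some $x$. For $i\le j$, let
$R_{ij}\subseteq H_i\oplus H_j$ be the composition of the graphs of the maps
between $H_i$ and $H_j$, each read from left to right. For $i\le k\le j$, define
the following subspaces of $H_k$:
\[
P^-_{i,k}=R_{ik}(0),\quad P^+_{i,k}=R_{ik}(H_i),\quad
Q^-_{j,k}=R_{kj}^{-1}(0),\quad Q^+_{j,k}=R_{kj}^{-1}(H_j).
\]
For $s\le k\le t$, they form two nested sequences
\begin{equation}\label{eq:seqs}
\begin{aligned}
0&=P^-_{k,k}\subseteq\cdots\subseteq P^-_{s,k}\subseteq P^+_{s,k}
\subseteq\cdots\subseteq P^+_{k,k}=H_k,\\
0&=Q^-_{k,k}\subseteq\cdots\subseteq Q^-_{t,k}\subseteq Q^+_{t,k}
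\subseteq\cdots\subseteq Q^+_{k,k}=H_k.
\end{aligned}
\end{equation}
Each inclusion other than the two middle ones involves two consecutive indices.
We say that it \emph{belongs to} the arrow between them. The next fact is a form
of the localization theorem of Carlsson and de Silva~\cite{CdS10}.

\begin{proposition}\label{prop:local}
Take a basis of $H_k$ such that each subspace in~\eqref{eq:seqs} is spanned by
basis vectors. The basis vectors correspond bijectively to the bars $[b,d]$
containing $k$, in the following way. If $b>s$, the vector enters the first
sequence at an inclusion belonging to the birth arrow, and otherwise at the
middle inclusion. If $d<t$, it enters the second sequence at an inclusion
belonging to the death arrow, and otherwise at the middle inclusion.
\end{proposition}
\begin{proof}
The number of basis vectors entering at a given pair of inclusions is determined
by the dimensions of the pairwise intersections. So it suffices to check one
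basis. All the subspaces respect direct sums, and hence we may assume that the
module is a single interval module on $[b,d]\ni k$. For $i\ge b$, we have
$P^-_{i,k}=0$ and $P^+_{i,k}=H_k$. For $i<b$, both are $0$ if the birth arrow is
forward, and both are $H_k$ if it is backward. The second sequence is the mirror
image.
\end{proof}

\section{Overview of main results}

\subsection{Update operations}

Write $+\sigma$ for an addition and $-\sigma$ for a deletion. We use the eight
operations of~\cite{DH21}. Each is allowed only when the result is again a
filtration.
\begin{itemize}
\item A \emph{switch} exchanges two consecutive arrows on different simplices,
and so alters only the complex between them. It is \emph{forward} for
$(+\sigma,+\tau)$, \emph{backward} for $(-\sigma,-\tau)$, \emph{outward} for
$(+\sigma,-\tau)$, and \emph{inward} for $(-\sigma,+\tau)$.
\item An \emph{expansion} replaces one complex by three, inserting the arrows
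$(+\sigma,-\sigma)$ (\emph{inward}) or $(-\sigma,+\sigma)$ (\emph{outward}).
\item An inward or outward \emph{contraction} undoes the corresponding expansion.
\end{itemize}

\subsection{Statements}

The numbers $n\ge\beta\ge1$ are fixed in advance and bound the size and the total
Betti number of every complex that ever occurs. The choice $\beta=n$ is always
valid. The current length is $m$, and we put $L=\log(2+m/n)$.

\begin{theorem}\label{thm:main}
There is a Las Vegas data structure that maintains the barcode of $\Fcal$ in
expected time
\[
O(n+\beta L)\ \text{ per switch},\qquad
O(n^2+\beta^2L)\ \text{ per expansion or contraction}.
\]
Given a bar and an index $k$ in it, the structure returns the cycle $z_k$ of a
representative in expected time $O(n^2+\beta^2L)$. All cycles returned for a bar
between two updates belong to one representative. The expected size is
$O((m+n)n)$ and the expected preprocessing time is $O((m+n)n^2)$.
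\end{theorem}

The expectations are over the random choices of the structure, and the operations
must not depend on these choices. They may depend on the reported barcodes, which
are not random. For $n\le m$, the two bounds are at most $O(m)$ and $O(m^2)$.

\begin{theorem}\label{thm:graph}
Suppose that a minimum spanning forest of a graph with $O(m)$ vertices and edges
can be maintained in worst-case time $U\ge\log m$ per edge insertion or deletion,
after $O(mU)$ time to set up the edgeless graph. Then the barcode of a zigzag
filtration of graphs can be maintained in worst-case time $O(U\log m)$ per
switch, after $O(mU\log m)$ preprocessing time.
\end{theorem}

One can take $U=\polylog m$ by the randomized algorithm of Meierhans, Probst
Gutenberg and Yeh~\cite{MPY26}, which succeeds with high probability. One can
take $U=m^{o(1)}$ deterministically by Chuzhoy et al.~\cite{CGL20}. Applied to
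$1$-skeleta, the theorem also covers the $0$-th barcode of any simplicial
filtration.

\begin{theorem}\label{thm:lower}
Consider a data structure that supports the eight operations and reports the bar
born at a given arrow. In the cell-probe model with $O(\log m)$-bit words, it
needs $\Omega(\log m/\log\log m)$ amortized time per operation or query, even if
all complexes are graphs on three vertices.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Time for the most expensive switch, and for an expansion or contraction.}
\label{tab:times}
\begin{tabular}{lcc}
\toprule
General complexes & switch & expansion/contraction\\
\midrule
\cite{DH24,DHM26} & $O(m)$ & $O(m^2)$\\
Theorem~\ref{thm:main} (expected) & $O(n+\beta L)$ & $O(n^2+\beta^2L)$\\
\midrule
Graphs & switch & preprocessing\\
\midrule
\cite{DHP23} & $O(\sqrt m\log m)$ & $O(m^{1.5}\log m)$\\
Theorem~\ref{thm:graph} (randomized) & $\polylog m$ & $m\polylog m$\\
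Theorem~\ref{thm:graph} (deterministic) & $m^{o(1)}$ & $m^{1+o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main ideas and earlier work}

For Theorem~\ref{thm:main}, we cut $\Fcal$ into blocks of about $n$ arrows and
arrange them in a balanced tree. This is the shape of sparsification for dynamic
graphs~\cite{EGIN97}, and divide-and-conquer for a fixed zigzag module appears
in~\cite{CDN19}. Recomputing a node from its children, however, would cost a
matrix factorization. We instead summarize a stretch of $\Fcal$ by a nested
family of relations. The summary of a node is the member-by-member composition of
the summaries of its children. Moreover, composition turns one elementary change
of a factor into at most one elementary change of the same kind. An update
therefore does not grow as it climbs the tree. The cuts are placed at random, so
that a switch rarely hits one.

For Theorem~\ref{thm:graph}, we give every bar its own connectivity structure and
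observe that a switch touches only $O(1)$ of them. These structures start out as
versions of a single persistent structure, which keeps the preprocessing
near-linear.

Some ingredients are borrowed. The two updates in Proposition~\ref{prop:joint}
are linear-algebra forms of the transposition in~\cite{CEM06} and of the diamond
principles of Maria and Oudot~\cite{MO15}. Treating each lifetime of a simplex as
a separate cell comes from~\cite{DH22}, and slicing one chain into the cycles of
a representative comes from~\cite{DHM25}.

\section{Maintaining flags}\label{sec:flags}

This section contains only linear algebra over $\Zbb_2$. All spaces have
dimension $O(N)$. Let $\Lambda$ be a finite totally ordered set of \emph{labels},
with least element $-\infty$ and greatest element $\infty$. Two labels can be
compared in constant time.

\begin{definition}
A \emph{flag} in a space $E$ is an increasing family
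$(X_\alpha)_{\alpha\in\Lambda}$ of subspaces with $X_\infty=E$. We write
$X_{<\alpha}$ for the member preceding $X_\alpha$, with $X_{<-\infty}=0$, and say
that $X$ \emph{jumps} at $\alpha$ if $X_\alpha\ne X_{<\alpha}$. A \emph{labelled
basis} of $X$ is a basis of $E$ with a label on each vector, such that $X_\alpha$
is spanned by the vectors of label at most $\alpha$. A \emph{joint basis} of two
flags $X$ and $Y$, possibly over different label sets, has two labels
$\lambda(e),\mu(e)$ on each vector $e$, and is a labelled basis of $X$ under
$\lambda$ and of $Y$ under $\mu$.
\end{definition}

We regard a subspace as the \emph{constant} flag that equals it for all
$\alpha<\infty$. Flags are modified in two ways.
\begin{description}
\item[Rank-one change.] For a vector $v$, $\raiseop(v,\alpha)$ replaces
$X_\gamma$ by $X_\gamma+\langle v\rangle$ for all $\gamma\ge\alpha$. For a linear
form $\varphi$, $\lowerop(\varphi,\alpha)$ replaces $X_\gamma$ by
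$X_\gamma\cap\ker\varphi$ for all $\gamma<\alpha$.
\item[Local change.] Let $\alpha<\alpha'$ be consecutive labels with
$\dim X_{\alpha'}-\dim X_{<\alpha}\le2$. A local change at $\alpha$ replaces
$X_\alpha$ by a subspace between $X_{<\alpha}$ and $X_{\alpha'}$. It is specified
by at most two vectors that span the new member modulo $X_{<\alpha}$.
\end{description}

\begin{proposition}\label{prop:joint}
A joint basis of two flags, together with its dual basis, can be built from
labelled bases in $O(N^3)$ time. It can be updated in $O(N)$ time after a local
change of either flag, and in $O(N^2)$ time after a rank-one change.
\end{proposition}
\begin{proof}
Adding one basis vector to another costs $O(N)$ time, including the update of the
dual basis. Computing one coordinate of a vector also costs $O(N)$ time. By
symmetry, let the first flag $X$ change.

For a local change, at most two basis vectors have $\lambda\in\{\alpha,\alpha'\}$.
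Compute the coordinates of the specifying vectors on them. If the new $X_\alpha$
is spanned modulo $X_{<\alpha}$ by some of these basis vectors, relabel them.
Otherwise it is spanned modulo $X_{<\alpha}$ by their sum $e+e'$, where
$\mu(e)\le\mu(e')$. Replace $e'$ by $e+e'$ with labels $(\alpha,\mu(e'))$, and set
$\lambda(e)=\alpha'$.

For $\raiseop(v,\alpha)$, expand $v$ in the basis and discard the terms with
$\lambda\le\alpha$. This does not affect the new flag $X'$. If nothing remains,
then $X'=X$. Otherwise $v=e_1+\dots+e_r$ with $\mu(e_1)\le\dots\le\mu(e_r)$. Put
\[
\gamma_k=\max\{\alpha,\lambda(e_{k+1}),\dots,\lambda(e_r)\}\qquad(0\le k\le r),
\]
and let $k_1<\dots<k_u=r$ be the indices $k$ with $\lambda(e_k)>\gamma_k$. For
each such $k$, replace $e_k$ by $v_k=e_1+\dots+e_k$ with labels
$(\gamma_k,\mu(e_k))$. Each $v_{k_j}$ is obtained from $v_{k_{j-1}}$ and the terms
after it, so fewer than $r$ additions suffice. The substitution is triangular, and
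the result is still a labelled basis of $Y$. Also,
$v_k=v+e_{k+1}+\dots+e_r\in X'_{\gamma_k}$. Finally, we have
$\lambda(e_{k_1})=\gamma_0$, $\lambda(e_{k_{j+1}})=\gamma_{k_j}$ and
$\gamma_r=\alpha$. Hence the multiset of first labels loses one $\gamma_0$ and
gains one $\alpha$. This matches the dimensions, because $X'_\gamma\ne X_\gamma$
exactly when $\alpha\le\gamma<\gamma_0$. So we have a labelled basis of $X'$.

The dual basis is a joint basis of the flags $(X_{<\alpha})^\perp$ and
$(Y_{<\delta})^\perp$, with both label orders reversed. For these flags,
$\lowerop(\varphi,\alpha)$ becomes $\raiseop(\varphi,\alpha)$. To build a joint
basis, start with all labels equal to $\infty$ and raise by each given basis
vector.
\end{proof}

For flags $X$ in $E_1\oplus E_2$ and $Y$ in $E_2\oplus E_3$ over the same labels,
define the flag $Y\circ X$ by $(Y\circ X)_\alpha=Y_\alpha\circ X_\alpha$. It can
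jump only where $X$ or $Y$ does. The next proposition is the reason why updates
stay small.

\begin{proposition}\label{prop:compose}
A labelled basis of $Y\circ X$ can be maintained by a structure of size $O(N^2)$,
built in $O(N^3)$ time, with the following properties.
\begin{enumerate}
\item[(a)] A rank-one change of $X$ or $Y$ causes at most one rank-one change of
$Y\circ X$, which is found in $O(N^2)$ time.
\item[(b)] A local change of one factor at $\alpha$, where the other factor jumps
at neither $\alpha$ nor $\alpha'$, causes at most one local change of $Y\circ X$
at $\alpha$. It is found in $O(N)$ time.
\item[(c)] In $O(N^2)$ time, one can test whether $(u,w)\in(Y\circ X)_\alpha$ and,
if so, find a \emph{lift} $x$ with $(u,x)\in X_\alpha$ and $(x,w)\in Y_\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
In $W=E_1\oplus E_2\oplus E_2\oplus E_3$, let $W_0=\{(0,x,x,0)\}$ and
$W_1=\{(u,x,x,w)\}$, and put $\hat X_\alpha=X_\alpha\oplus Y_\alpha$. Then
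$W_1/W_0=E_1\oplus E_3$ and
\[
(Y\circ X)_\alpha=\bigl((\hat X_\alpha\cap W_1)+W_0\bigr)/W_0 .
\]
We keep a joint basis of $\hat X$ and the fixed flag $W_0\subseteq W_1\subseteq W$.
Its vectors in $W_1\setminus W_0$ project to a labelled basis of $Y\circ X$. In (a)
and (b), the change of the factor is a change of $\hat X$ of the same kind, so
Proposition~\ref{prop:joint} updates the joint basis. It remains to describe the
effect on $Y\circ X$.

(a) Suppose that $\hat X$ undergoes $\raiseop(v,\alpha)$. Using the old joint
basis, write $v=v_1+v_2$, where $v_1$ collects the basis vectors in $W_1$. Let
$\alpha_0$ be the maximum of $\alpha$ and the first labels occurring in $v_2$. For
$\gamma\ge\alpha_0$, we have
$\hat X_\gamma+\langle v\rangle=\hat X_\gamma+\langle v_1\rangle$, so the
intersection with $W_1$ becomes $(\hat X_\gamma\cap W_1)+\langle v_1\rangle$. For
$\alpha\le\gamma<\alpha_0$, we have $v\notin\hat X_\gamma+W_1$, so the intersection
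does not change. Thus $Y\circ X$ undergoes $\raiseop(v_1+W_0,\alpha_0)$. The
annihilator of $(Y\circ X)_\gamma$ is
$((\hat X_\gamma^\perp\cap W_0^\perp)+W_1^\perp)/W_1^\perp$, so the same argument on
the dual basis handles $\lowerop$.

(b) Only the member at $\alpha$ can change, and at most two basis vectors have
label $\alpha$ or $\alpha'$. The projections of those in $W_1\setminus W_0$ that now
have label $\alpha$ specify the change.

(c) Expand $(u,0,0,w)$ in the joint basis and drop the vectors in $W_0$. The pair
is in $(Y\circ X)_\alpha$ exactly when all remaining vectors have label at most
$\alpha$. In that case their sum is $(u,x,x,w)\in\hat X_\alpha$.
\end{proof}

A \emph{labelled system} is a linear system $Tx=0$ in which every unknown has a
label and some unknowns are designated as \emph{outputs}. A solution is
\emph{$\alpha$-admissible} if all unknowns of label greater than $\alpha$ vanish.
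For $\alpha<\infty$, the outputs of the $\alpha$-admissible solutions form a
subspace. These subspaces are the \emph{flag of the system}.

\begin{proposition}\label{prop:system}
A labelled basis for the flag of a system can be built in $O(N^3)$ time and
maintained as follows.
\begin{enumerate}
\item[(a)] Relabelling one unknown, or adding a rank-one matrix to $T$, causes at
most two rank-one changes of the flag. They are found in $O(N^2)$ time.
\item[(b)] Exchanging two consecutive labels other than $\pm\infty$, each carried
by at most one unknown, causes at most one local change. It is found in $O(N)$
time.
\item[(c)] In $O(N^2)$ time, one can find an $\alpha$-admissible solution with a
given output, or report that there is none.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f(x)=(\mathrm{out}(x),Tx)$. The flag of the system is a composition of three
flags. The first is the flag of coordinate subspaces defined by the labels, viewed
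as relations from the zero space. The second is the graph of $f$, and the third is
the relation $\{((w,0),w)\}$; these two are constant. Relabelling is a rank-one
change of the first flag, and an exchange is a local change of it. When $f$
becomes $f'=f+v\varphi$, its graph is lowered by $(\varphi,0)$ at $\infty$ and then
raised by $(x,f'(x))$ at $-\infty$, where $\varphi(x)=1$. Now apply
Proposition~\ref{prop:compose} twice.
\end{proof}

\section{Update algorithms based on a tree of blocks}\label{sec:tree}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Blocks and labels}

We \emph{mark} each complex of $\Fcal$ independently with probability $1/n$.
Cutting $\Fcal$ at the marked complexes produces the \emph{blocks}. Neighbouring
blocks share an end complex, and the first or last block may have no arrows. A
\emph{segment} is a union of consecutive blocks, denoted by its index range
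$[s,t]$.

At the left end $K_s$ of each block we put a formal identity arrow $o$, called a
\emph{placeholder}, with $l(o)=r(o)=s$. Every arrow or placeholder $a$ has two
\emph{birth labels} $a^-$ and $a^+$. They are ordered as follows:
\[
-\infty\ <\ (\text{all }a^-,\text{ from right to left})\ <\
(\text{all }a^+,\text{ from left to right})\ <\ \infty .
\]
This order follows the first sequence in~\eqref{eq:seqs}. We associate indices
with the labels by $i(a^-)=l(a)$, $i(a^+)=r(a)$ and $i(-\infty)=m$. The \emph{death
labels} are the mirror image, with placeholders at the right ends of the blocks.
Labels are tied to positions in the list of arrows, so two arrows that are switched
exchange their labels. An order-maintenance structure~\cite{DS87} on this list
supports insertions, deletions and comparisons in constant time.

\subsection{Bars inside a block}\label{sec:block}

Fix a block $[s,t]$ with left placeholder $o$. A \emph{cell} is a simplex together
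with a maximal subinterval of $[s,t]$ on which it is present. The ends of this
interval are the \emph{start} and the \emph{end} of the cell. The boundary of a
cell is the sum of those cells of its facets whose intervals contain its own. This
defines a chain complex $(C,\partial)$ with at most $n+t-s$ cells.

Let $A_i\subseteq C$ be spanned by the cells with start at most $i$, and let $D_i$
be spanned by those with end at least $i$. Both are subcomplexes, and $A_k\cap D_k$
is the chain complex of $K_k$. For a chain $c$, let $c^{\le k}$ be its part on the
cells with start at most $k$, and let $c^{>k}$ be the rest. Note that
$c^{\le k}\in A_k$ and $c^{>k}\in D_k$.

\begin{proposition}\label{prop:chains}
Let $s\le i\le k\le j\le t$, and let $z$ be a cycle of $K_k$.
\begin{enumerate}
\item[(a)] For a cycle $x$ of $K_i$, we have $([x],[z])\in R_{ik}$ iff
$x+z\in\partial(A_k\cap D_i)$.
\item[(b)] $[z]\in P^-_{i,k}$ iff $z\in\partial(A_k\cap D_i)$, and
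$[z]\in P^+_{i,k}$ iff $z\in A_i+\partial A_k$.
\item[(c)] $[z]\in Q^-_{j,k}$ iff $z\in\partial(A_j\cap D_k)$, and
$[z]\in Q^+_{j,k}$ iff $z\in D_j+\partial D_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The chains of $K_i,\dots,K_k$ all lie in $A_k\cap D_i$. Adding up the homologies
between consecutive cycles gives the forward direction. Conversely, let
$x+z=\partial c$ with $c\in A_k\cap D_i$. For $i\le g\le k$, put
$z_g=x+\partial c^{\le g}=z+\partial c^{>g}$. The first expression is in $A_g$ and
the second is in $D_g$, so $z_g$ is a cycle of $K_g$. We have $[z_i]=[x]$ and
$z_k=z$. Moreover, $z_g+z_{g+1}$ is zero or the boundary of the simplex added from
$K_g$ to $K_{g+1}$.

(b) The first claim and the forward direction of the second follow from (a).
Conversely, let $z=y+\partial c$ with $y\in A_i$ and $c\in A_k$. Then
$x=y+\partial c^{\le i}=z+\partial c^{>i}$ is a cycle of $K_i$, and
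$c^{>i}\in A_k\cap D_i$. So (a) applies. Part (c) is the mirror image of (b).
\end{proof}

Let $S$ be the space of solutions $(y,y',c)\in C^3$ of
\begin{equation}\label{eq:S}
y+y'+\partial c=0,\qquad \partial y=0 .
\end{equation}
We label the unknowns in two ways, taking all of them as outputs. In the \emph{birth
labelling}, for each cell $\sigma$:
\begin{itemize}
\item $c_\sigma$ has label $a^-$ if the arrow $a$ of the block deletes $\sigma$, and
$-\infty$ if no arrow of the block does;
\item $y_\sigma$ has label $a^+$ if the arrow $a$ of the block adds $\sigma$, and
$o^+$ if no arrow of the block does;
\item $y'_\sigma$ has label $-\infty$.
\end{itemize}
The \emph{death labelling} is the mirror image, with the roles of $y$ and $y'$
exchanged. Let $F$ and $G$ be the flags of the two labelled systems. Their members
before $\infty$ are the following subspaces of $S$, for $s\le i,j\le t$:
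\[
F^-_i=\{y=0,\ c\in D_i\},\quad F^+_i=\{y\in A_i\},\quad
G^-_j=\{y'=0,\ c\in A_j\},\quad G^+_j=\{y'\in D_j\}.
\]
They are nested in the same way as the subspaces in~\eqref{eq:seqs}.

\begin{proposition}\label{prop:block}
Take a joint basis of $F$ and $G$. Consider its vectors whose birth label belongs
to an arrow $a$ and whose death label belongs to an arrow $a'$ strictly to the right
of $a$, where placeholders do not count as arrows. Sending such a vector to
$[r(a),l(a')]$ is a bijection onto the bars $[b,d]$ with $s<b\le d<t$. If
$(y,y',c)$ is the vector of a bar, then the cycles $z_k=y+\partial c^{\le k}$,
$b\le k\le d$, are consecutively homologous and satisfy the birth and death
conditions.
\end{proposition}
\begin{proof}
Fix $k\in[s,t]$. For $(y,y',c)\in F^+_k\cap G^+_k$, the chain
$y+\partial c^{\le k}=y'+\partial c^{>k}$ is a cycle in $A_k\cap D_k$. Taking its
class defines a linear map $\rho:F^+_k\cap G^+_k\to H_k$. We claim that, for
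$s\le i\le k\le j\le t$ and all signs $\epsilon,\eta\in\{-,+\}$,
\begin{equation}\label{eq:rho}
\rho(F^\epsilon_i\cap G^\eta_j)=P^\epsilon_{i,k}\cap Q^\eta_{j,k},
\qquad\ker\rho\subseteq F^-_k+G^-_k .
\end{equation}

In the first claim, the inclusion from left to right follows from
Proposition~\ref{prop:chains} and the two expressions for $\rho$. Conversely, let
$[z]$ be in the right-hand side. By Proposition~\ref{prop:chains},
$z=y+\partial c_1=y'+\partial c_2$ with $c_1\in A_k$ and $c_2\in D_k$. Here $y=0$
and $c_1\in D_i$ if $\epsilon=-$, while $y\in A_i$ if $\epsilon=+$. The mirror
conditions hold for $y'$ and $c_2$. Since $D_k\subseteq D_i$ and $A_k\subseteq A_j$,
the triple $(y,y',c_1+c_2)$ is in $F^\epsilon_i\cap G^\eta_j$. Its image is the class
of $z+\partial c_2^{\le k}$, which is $[z]$ because $c_2^{\le k}\in A_k\cap D_k$.

For the second claim, suppose that $y+\partial c^{\le k}=\partial x$ with
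$x\in A_k\cap D_k$. Then
\[
(y,y',c)=(0,\,y',\,c^{>k}+x)+(y,\,0,\,c^{\le k}+x)\in F^-_k+G^-_k .
\]

Now consider the basis vectors in $F^+_k\cap G^+_k$. By~\eqref{eq:rho}, those in
$F^-_k$ or $G^-_k$ map to zero, and the others map to a basis of $H_k$. The others
are exactly the vectors whose birth label belongs to the left placeholder or to an
arrow on the left of $K_k$, and whose death label satisfies the mirror condition.
Again by~\eqref{eq:rho}, the images span each subspace in~\eqref{eq:seqs}, and each
image enters the two sequences at the inclusions given by its two labels.
Proposition~\ref{prop:local}, applied for each $k$, gives the bijection. The cases
$k=b$ and $k=d$ give the birth and death conditions. Consecutive cycles are
homologous as in Proposition~\ref{prop:chains}(a).
\end{proof}

\subsection{Summaries of segments}

Let $V=\Zbb_2^\beta$. For each complex $K_q$ at an end of a block, we keep a linear
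map $\iota_q$ from $V$ to the cycles of $K_q$ such that the induced map
$\pi_q:V\to H_q$ is onto. Gaussian elimination finds one in $O(n^3)$ time.

\begin{proposition}\label{prop:iota}
When a simplex $\sigma$ is added to or deleted from a complex $K$, such a map $\iota$
can be updated in $O(n^2)$ time by adding a matrix of rank at most one.
\end{proposition}
\begin{proof}
The matrices $\partial$ and $(\iota\mid\partial)$ of $K$, padded to size $O(n)$,
change by rank $O(1)$. By Proposition~\ref{prop:system} with constant labels, we can
keep bases of their kernels and solve systems with them in $O(n^2)$ time. If the total
Betti number increases, it was less than $\beta$ before. In that case we find
$u_0\ne0$ such that $\iota u_0$ bounds in $K$, and a linear form $\varphi$ with
$\varphi(u_0)=1$.

Suppose that $\sigma$ is added. If it lies on no cycle, the induced map on homology is
onto and we keep $\iota$. If it lies on a cycle $z$, we use $\iota+z\varphi$. Its image
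in homology contains $[z]$ and hence all the old classes.

Suppose that $\sigma$ is deleted. If it lies on a cycle $z$, we use $\iota+z\psi$,
where $\psi(u)$ is the coefficient of $\sigma$ in $\iota u$. The values avoid
$\sigma$. They cover the homology of $K-\sigma$, because $K$ and $K-\sigma$ have the
same boundaries and no boundary contains $\sigma$. If $\sigma$ lies on no cycle, the
map from the homology of $K-\sigma$ to that of $K$ is onto, with kernel spanned by
$[\partial\sigma]$. We add $(\partial\sigma)\varphi$ to $\iota$ if $\iota u_0$ bounds
in $K-\sigma$, and keep $\iota$ otherwise. In both cases $u_0$ now maps to
$[\partial\sigma]$.
\end{proof}

\begin{definition}
Let $I=[s,t]$ be a segment with first placeholder $o$. Its \emph{birth summary} is the
flag $\Phi^I$ in $V\oplus V$ defined as follows, where $i=\min\{i(\alpha),t\}$:
\[
\Phi^I_\alpha=
\begin{cases}
0\oplus\pi_t^{-1}(P^-_{i,t}) & \text{if }\alpha<o^-,\\
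(\pi_s\oplus\pi_t)^{-1}(R_{st}) & \text{if }o^-\le\alpha<o^+,\\
V\oplus\pi_t^{-1}(P^+_{i,t}) & \text{if }o^+\le\alpha<\infty.
\end{cases}
\]
The \emph{death summary} is the mirror image.
\end{definition}

\begin{proposition}\label{prop:summary}
\begin{enumerate}
\item[(a)] If $I=[s,t]$ is a block, then $\Phi^I$ is the flag of the system
\begin{equation}\label{eq:Phi}
\iota_su+\iota_tw+y+\partial c=0
\end{equation}
with outputs $u,w\in V$. Here $u$ has label $o^-$, $w$ has label $-\infty$, and
$y,c\in C$ carry the birth labelling.
\item[(b)] For consecutive segments $I=[s,q]$ and $J=[q,t]$, we have
$\Phi^{I\cup J}=\Phi^J\circ\Phi^I$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We use Proposition~\ref{prop:chains} with $k=t$, so that $A_k=C$. For
$\alpha<o^-$, admissibility means $u=0$, $y=0$ and $c\in D_i$. The system then says
$\iota_tw\in\partial D_i$. For $o^-\le\alpha<o^+$, it means $y=0$, and the system says
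$\iota_su+\iota_tw\in\partial C$. For $\alpha\ge o^+$, it means $y\in A_i$. Since
$\iota_su\in A_i$, the system then says $\iota_tw\in A_i+\partial C$, with $u$
arbitrary.

(b) Let $o$ and $o_1$ be the first placeholders of $I$ and $J$, so that
$o_1^-<o^-<o^+<o_1^+$. If $\alpha<o_1^-$, then $\Phi^I_\alpha=0\oplus\ker\pi_q$. If
$\alpha\ge o_1^+$, then $\Phi^I_\alpha=V\oplus V$. In both cases the composition equals
$\Phi^J_\alpha$, and so does $\Phi^{I\cup J}_\alpha$. For the remaining labels,
$\Phi^J_\alpha$ is the preimage of $R_{qt}$. As $\pi_q$ is onto, the claim follows from
\[
R_{qt}(P^-_{i,q})=P^-_{i,t},\qquad R_{qt}\circ R_{sq}=R_{st},\qquad
R_{qt}(P^+_{i,q})=P^+_{i,t}
\]
in the ranges $[o_1^-,o^-)$, $[o^-,o^+)$ and $[o^+,o_1^+)$, respectively.
\end{proof}

In particular, a summary does not jump at the labels of arrows outside its segment.

\subsection{Data structure}

The blocks are the leaves of an AVL tree, whose height we denote by $h$. Each node
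stands for a segment and records its length.

\paragraph{Leaves.}
Choose $n_0\in\{0,\dots,n-1\}$ uniformly at random, once and for all. A block with
$\ell$ arrows has room for $N$ cells, where $N$ is the least integer that is at least
$n+\ell$ and congruent to $n_0$ modulo $n$. Unused cells have zero rows and columns, and
their unknowns have label $\infty$. Using Proposition~\ref{prop:system}, the leaf
maintains the flags $F$ and $G$ and its two summaries. It also maintains a joint basis
of $F$ and $G$, from which it \emph{reports} the bars of Proposition~\ref{prop:block}.

\paragraph{Internal nodes.}
Let a node have children $I=[s,q]$ and $J=[q,t]$. We call $q$ its \emph{split index}.
The node maintains its two summaries by Propositions~\ref{prop:compose}
and~\ref{prop:summary}(b). It also maintains the flag $\alpha\mapsto\Phi^I_\alpha(V)$
in $V$, which is the composition of the constant flag $V$ with $\Phi^I$. Finally, it
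maintains the mirror flag obtained from $J$, and a joint basis of these two flags.

The members of these two flags are the preimages under $\pi_q$ of the subspaces
in~\eqref{eq:seqs} for $k=q$. The vectors with labels $(-\infty,-\infty)$ span
$\ker\pi_q$, and the others project to a basis of $H_q$. By
Proposition~\ref{prop:local}, the vectors both of whose labels belong to arrows give
exactly the bars $[b,d]$ with $s<b\le q\le d<t$. The node reports these bars.

\medskip
Every bar is reported exactly once. A bar that contains no marked index lies strictly
inside one block. Any other bar is reported by the highest node whose split index it
contains, because the ends of that node's segment are $0$, $m$, or split indices of its
ancestors. After an update, we rescan the labels in every joint basis that was touched
and reset the pointers of the bars found there. This takes $O(N)$ time at a leaf and
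$O(\beta)$ time at an internal node.

\subsection{Updates}\label{sec:updates}

A switch leaves all marks in place. In an expansion, the first of the three resulting
complexes inherits the old mark status, and the other two are marked independently with
probability $1/n$. In a contraction, the merged complex inherits the status of the first
of the three. Thus the marks remain independent and identically distributed. We
distinguish four cases.

\paragraph{Case A: a switch at an unmarked complex.}
The two arrows $a,a'$ lie in one block. Its cells, its boundary matrix, and the maps
$\iota_s,\iota_t$ do not change. In each of its systems, the only effect is to exchange
$a^-$ with $a'^-$ and $a^+$ with $a'^+$. By Proposition~\ref{prop:system}(b), each flag
of the leaf undergoes at most two local changes. At every ancestor, the summary of the
other child does not jump at these labels. So Proposition~\ref{prop:compose}(b) passes
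at most two local changes of each summary to the next level, and
Proposition~\ref{prop:joint} updates the joint bases. The total time is $O(N+\beta h)$.

\paragraph{Case B: an expansion or contraction that creates or removes no marked
complex and keeps $N$.}
Again only one block changes. An inward expansion creates one cell without cofaces. An
outward expansion splits a cell of $\sigma$ into an earlier and a later cell. The column
of $\partial$ for this cell is duplicated. Its row is divided between the two new cells,
according to whether a coface is present before or after the expansion. Its row in
$\iota_s$ stays with the earlier cell, and its row in $\iota_t$ moves to the later one.
Contractions reverse these changes.

In each case, the systems change in $O(1)$ rows, columns and labels, and these can be
found in $O(N^2)$ time. By Proposition~\ref{prop:system}(a), each flag of the leaf
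undergoes $O(1)$ rank-one changes. By Proposition~\ref{prop:compose}(a), their number
does not increase on the way to the root. The labels of new arrows are inserted
beforehand. The labels of removed arrows are deleted afterwards, when no flag jumps at
them. The total time is $O(N^2+\beta^2h)$.

\paragraph{Case C: a switch at a marked complex $K_q$.}
The old and the new $K_q$ each differ from $K_{q-1}$ by one simplex. Two applications of
Proposition~\ref{prop:iota} therefore update $\iota_q$. In each of the two adjacent
blocks, only the arrow next to $K_q$ changes. Hence $O(1)$ cells without cofaces appear
or vanish, and $O(1)$ labels change. The matrices of the systems change by rank $O(1)$,
and we process both blocks as in Case B. The total time is $O(N^2+\beta^2h)$, with $N$
taken for the larger block.

\paragraph{Case D: any other expansion or contraction.}
We rebuild the $O(1)$ blocks that contain one of the complexes involved. We insert or
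delete $O(1)$ leaves of the AVL tree. Then we rebuild, from the bottom up, the $O(h)$
nodes whose subtrees have changed. The total time is $O(N^3+\beta^3h)$, with $N$ taken
for the largest of these blocks.

\medskip
Between the individual changes in Cases A--C, the systems need not describe a
filtration. This does no harm, since Section~\ref{sec:flags} applies to arbitrary flags.
Once all changes are processed, Proposition~\ref{prop:summary} shows that every node
holds the correct summaries.

\subsection{Representatives}\label{sec:reps}

For a bar reported by a leaf, Proposition~\ref{prop:block} gives $z_k$ in $O(N^2)$ time.
Now let $[b,d]$ be reported by a node with left child $I$ and split index $q$. Let
$e\in V$ be its basis vector and $\alpha$ its birth label. We describe $z_k$ for
$b\le k\le q$. The part $k\ge q$ is the mirror image, and both parts give
$z_q=\iota_qe$.

First lift $e$ to a pair $(u,e)\in\Phi^I_\alpha$. Then descend from $I$ to the block
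$[s,t]$ with $s<k\le t$. At each node on the way, a lift splits the current pair into a
pair for each child. At the block, Proposition~\ref{prop:system}(c) extends the pair to
an $\alpha$-admissible solution $(u,w,y,c)$ of~\eqref{eq:Phi}. Put
\[
z_k=\iota_su+y+\partial c^{\le k}=\iota_tw+\partial c^{>k}.
\]
The lifts are deterministic, so all queries for this bar use the same solution in each
block. We have $y=0$ unless the birth arrow is a forward arrow of this block, in which
case $y\in A_b$. Hence $z_k$ is a cycle in $A_k\cap D_k$. Consecutive cycles within a
block are homologous as before. If $s\ge b$, the preceding block returns $z_s=\iota_su$.
This is homologous in $K_s$ to $\iota_su+\partial c^{\le s}$, so the sequence also
continues across blocks.

It remains to check the birth condition. We know that $([z_b],\pi_qe)\in R_{bq}$, and
that $e$ is not in the member of the flag preceding $\alpha$. If the birth arrow is
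forward, this says $\pi_qe\notin P^+_{b-1,q}$, so $[z_b]$ is not in the image of
$H_{b-1}$. If it is backward, it says $\pi_qe\notin P^-_{b,q}$, so $[z_b]\ne0$. In the
latter case $u=0$, $y=0$ and $c\in D_{b-1}$ in the block of the birth arrow. Since
$A_b=A_{b-1}$, the cycle $z_b=\partial c^{\le b}$ bounds in $K_{b-1}$.

For both kinds of bars, we return the component of $z_k$ in the degree of the bar. The
birth and death conditions are preserved, because the two end arrows induce isomorphisms
in all other degrees. A query takes $O(N^2+\beta^2h)$ time.

\subsection{Time complexity}

Fix an operation, and condition on the marks of the $O(1)$ complexes that it touches. The
distances to the nearest other marks on the left and right are dominated by geometric
random variables of mean $n$. Hence the blocks involved satisfy
$\mathbb{E}[N^j]=O(n^j)$ for $j\le3$. The expected number of blocks is $O(1+m/n)$, so
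$\mathbb{E}[h]=O(L)$ by concavity of the logarithm. Locating an index takes $O(N+h)$
time.

A switch falls in Case C with probability $1/n$. As $\beta\le n$, its expected time is
\[
O(n+\beta L)+\tfrac1n\,O(n^2+\beta^2L)=O(n+\beta L).
\]
An expansion or contraction creates or removes a marked complex with probability at most
$2/n$. Otherwise it changes the length of one block by two. Given all marks, this changes
$N$ with probability at most $2/n$ over the choice of $n_0$. So the expected time is
\[
O(n^2+\beta^2L)+O(\tfrac1n)\,O(n^3+\beta^3L)=O(n^2+\beta^2L).
\]
The query bound follows from Section~\ref{sec:reps}.

A block with $\ell$ arrows takes $O(n^2+\ell^2)$ space and $O(n^3+\ell^3)$ time to build.
The term $\ell^j$ is charged to its arrows, at an expected $O(n^{j-1})$ each. An internal
node takes $O(\beta^2)$ space and $O(\beta^3)$ time. Summing over the tree gives the
stated size and preprocessing time. This completes the proof of Theorem~\ref{thm:main}.

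\section{Update algorithm for graphs}\label{sec:graph}

In this section we prove Theorem~\ref{thm:graph}. We treat all of $\Fcal$ as a single
block and apply Proposition~\ref{prop:block}. Its proof also allows arrows that leave the
complex unchanged, as happens when we pass to $1$-skeleta.

\subsection{A graph with two labels on each edge}

The cells of $\Fcal$ form a multigraph $\Gamma_1$. The space $S$ and both of its flags
split according to the degree $p$ of $y$ and $y'$, with $c$ of degree $p+1$.
\begin{itemize}
\item For $p=-1$, the vertex cells form a joint basis. The birth label of each belongs to
its deletion and the death label to its addition, so they yield no bars.
\item For $p=0$, let $\Gamma_0$ be a copy of $\Gamma_1$ with one new vertex, joined to each
old vertex $v$ by two edges $y_v$ and $y'_v$. Name each old edge $e$ by the unknown $c_e$.
The solutions of~\eqref{eq:S} are exactly the cycles of $\Gamma_0$. Each edge gets the birth
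and death labels of its unknown.
\item For $p=1$, we have $c=0$, and $y=y'$ is a cycle of $\Gamma_1$. The edge $e$ gets the
birth label of $y_e$ and the death label of $y'_e$.
\end{itemize}
Let $\Gamma$ be the disjoint union of $\Gamma_0$ and $\Gamma_1$. Let $\Gamma(\alpha,\delta)$
consist of all vertices and of the edges with birth label at most $\alpha$ and death label
at most $\delta$. In degrees $0$ and $1$, the space $F_\alpha\cap G_\delta$ is the cycle
space of $\Gamma(\alpha,\delta)$. Denote its dimension by $\nu(\alpha,\delta)$.

We call the label pairs of a joint basis of the cycle space of $\Gamma$ the \emph{pivots}.
Then $\nu(\alpha,\delta)$ is the number of pivots that are at most $(\alpha,\delta)$ in both
coordinates. By Proposition~\ref{prop:block}, the bars are the pivots whose birth arrow
precedes the death arrow. The edges with birth label $-\infty$ form a star, and so do those
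with death label $-\infty$. Every other label is carried by at most one edge. Hence no pivot
involves $-\infty$, and each label occurs in at most one pivot.

\subsection{Switches}

For every pivot $(\alpha,\delta)$, we keep a separate dynamic connectivity structure for
$\Gamma(\alpha,\delta)$. A switch leaves $\Gamma$ unchanged and makes four exchanges of
consecutive labels, as in Case A. By symmetry, consider an exchange of the birth labels
$\alpha<\alpha'$, and let $\alpha_0$ be the label preceding $\alpha$.

\begin{proposition}\label{prop:finger}
The pivots and their connectivity structures can be updated with $O(1)$ edge insertions,
edge deletions and connectivity queries.
\end{proposition}
\begin{proof}
The graph $\Gamma(\gamma,\delta)$ is unchanged whenever $\gamma\ne\alpha$. So the pivots with
birth label other than $\alpha$ and $\alpha'$ are unchanged, and their structures remain
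valid. At most two pivots remain. Their death labels are determined by the function
$\nu(\alpha',\cdot)-\nu(\alpha_0,\cdot)$, which is also unchanged. We only have to decide
which of them now has birth label $\alpha$.

Let $\delta$ be the smallest of their death labels. The pivot with death label $\delta$ has
birth label $\alpha$ after the exchange iff $\nu(\alpha,\delta)>\nu(\alpha_0,\delta)$. This
holds iff some edge now has birth label $\alpha$, its death label is at most $\delta$, and its
endpoints are connected in $\Gamma(\alpha_0,\delta)$. The other pivot, if there is one, takes
the remaining birth label.

For any fixed $\delta$, the graphs $\Gamma(\alpha_0,\delta)$ and $\Gamma(\alpha',\delta)$, and
the old and new $\Gamma(\alpha,\delta)$, differ only in the two edges whose labels are
exchanged. Thus $O(1)$ edge updates bring the structure of the first pivot to
$\Gamma(\alpha_0,\delta)$ for the query. Another $O(1)$ updates bring both structures to their
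final graphs.
\end{proof}

\subsection{Preprocessing and time complexity}

Building the connectivity structures one at a time would take quadratic time. We let them
share their initial states instead.

Take the assumed minimum spanning forest structure, subdividing parallel edges if necessary.
Keep its forest in a dynamic tree~\cite{ST83}, which finds the heaviest edge on a path in
$O(\log m)$ worst-case time. Make the combination fully persistent by storing its memory in a
balanced search tree with path copying~\cite{DSST89}. Any version can then be updated or
queried in $O(U\log m)$ time without affecting the other versions.

Give each edge a positive weight equal to the rank of its death label. Insert the edges in
increasing order of birth label, keeping all versions. If the edge with birth label $\alpha$
joins two trees, no pivot has birth label $\alpha$. Otherwise, let $\delta$ be the largest
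death label on the cycle that it forms with the current forest. By minimality of the forest,
$\delta$ is the least label such that this edge lies on a cycle of $\Gamma(\alpha,\delta)$.
Hence $(\alpha,\delta)$ is a pivot.

The connectivity structure of this pivot consists of the version just after the insertion and
a fixed threshold $\theta$, the initial rank of $\delta$. It represents the subgraph of the
edges of weight at most $\theta$, which is initially $\Gamma(\alpha,\delta)$. Two vertices are
connected in this subgraph iff the forest has a path between them with no weight above
$\theta$. To remove an edge from the subgraph, we delete it. To add an edge, we delete it if it
is present and then insert it with weight $0$.

The preprocessing makes $O(m)$ updates and queries, and a switch makes $O(1)$ of them by
Proposition~\ref{prop:finger}. This proves Theorem~\ref{thm:graph}.

If the spanning forest structure is randomized, then, as long as no error has occurred, each
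version is reached by a sequence of updates that depends only on the input. A union bound gives
success with high probability over polynomially many switches. Rebuilding after every $m$
switches keeps the space in $O(mU\log m)$ and adds $O(U\log m)$ amortized time per switch. An
expansion or contraction can be handled by the same rebuilding.

\section{A lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Fredman and Saks~\cite{FS89} showed that maintaining $r$ bits
under bit flips and prefix-parity queries needs $\Omega(\log r/\log\log r)$ amortized cell probes
with $O(\log r)$-bit words. Their argument uses random inputs, so it also applies to the expected
time of Las Vegas structures. We simulate this problem with $m=\Theta(r)$.

Use three vertices $x,y,z$. To \emph{move} a present vertex $u$ to an absent vertex $v$, apply the
arrows $+v,+uv,-uv,-u$. On homology, this is the isomorphism that sends $[u]$ to $[v]$ and fixes
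the class of the other present vertex. We build two gadgets of twelve arrows, each beginning and
ending with the two isolated vertices $x$ and $y$.
\begin{itemize}
\item The \emph{swap} gadget moves $x$ to $z$, then $y$ to $x$, then $z$ to $y$. Its relation
exchanges $[x]$ and $[y]$.
\item The \emph{idle} gadget repeats $+z,-z$ six times. Its relation is the identity.
\end{itemize}
The filtration consists of $+x,+y$, then one gadget per bit, then $-y,-x$. We use the swap gadget
for a $1$ and the idle gadget for a $0$.

A gadget can be removed with $O(1)$ operations, by the universality argument of~\cite{DH21}. Inward
switches and outward contractions first bring all its additions before its deletions. Backward
switches and inward contractions then cancel them in pairs. Reversing such a sequence inserts a
gadget. So a bit flip costs $O(1)$ operations at known indices, and all complexes remain graphs on
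$x,y,z$.

To find the parity of the first $j$ bits, make an outward expansion $(-x,+x)$ at the complex $K_k$
that follows the $j$-th gadget. The space $R_{1k}(H_1)$ is spanned by $[x]$ if the parity is even,
and by $[y]$ if it is odd, while $R_{1k}(0)=0$. By Proposition~\ref{prop:local}, the bar born at the
first arrow dies at the inserted deletion exactly when the parity is even. We query this bar and
then undo the expansion. This proves Theorem~\ref{thm:lower}.

In this filtration, the representative of that bar is forced to be the single vertex $x$ or $y$ at
the end of each gadget. Flipping the first bit changes it at $\Omega(m)$ indices. Thus the bounds of
Theorem~\ref{thm:main} cannot be achieved if the cycle at every index is stored explicitly.

\section{Conclusion}

We have shown that the cost of updating a zigzag barcode depends on the length of the filtration
only through a logarithm, and that this is optimal up to a factor $\log\log m$ for complexes of
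bounded size. On graphs, a switch takes polylogarithmic time regardless of their size. Two questions
remain. (i) Can Theorem~\ref{thm:main} be made deterministic? Randomness is used only to keep the
operations away from the ends of blocks and from changes in their allocated size. (ii) On graphs, can
one structure support switches in polylogarithmic time together with expansions and contractions in
time near-linear in $n$? Theorem~\ref{thm:graph} handles the latter two operations only by rebuilding.

\end{document}
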